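\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[The gain operator via rotations and dilations]{Convolution inequalities for the Boltzmann gain operator via rotations and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Alonso and Carneiro: the sharp weighted $L^p$-estimate for Bobylev's bilinear operator, and Young's inequality for the gain part of the Boltzmann collision operator. Once the relative velocity is written as a rotated and dilated copy of a fixed vector, each estimate takes one application of Minkowski's inequality and one of H\"older's. No symmetrization, Carleman representation, weak formulation or duality is needed. The proofs cover all dimensions, exponents and angular kernels of the original statements.
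\end{abstract}

\maketitle

\section{Introduction}

\subsection{The gain operator}
The density $f(t,x,v)$ of a dilute gas in $\R^n$, $n\geq 2$, evolves according to the Boltzmann equation
\begin{equation*}
\partial_t f+v\cdot\nabla_x f=Q^+(f,f)-Q^-(f,f).
\end{equation*}
This note concerns the gain term, which counts the collisions that produce a particle of velocity $v$. As a bilinear operator it is given by
\begin{equation}\label{defQ}
Q^{+}(g,h)(v)=\int_{\R^n}\int_{S^{n-1}}g(v')\,h(v'_*)\,|u|^{\lambda}\,b(\hat u\cdot\omega)\,\dd\omega\,\dd v_*,
\end{equation}
where $\dd\omega$ is surface measure, $u=v-v_*$, $\hat u=u/|u|$, and
\begin{equation*}
v'=\frac{v+v_*}{2}+\frac{|u|}{2}\,\omega,\qquad v'_*=\frac{v+v_*}{2}-\frac{|u|}{2}\,\omega.
\end{equation*}
We take $\lambda\geq0$, and write $Q_0^+$ in the case $\lambda=0$ of Maxwellian molecules. The angular kernel $b:[-1,1]\to[0,\infty)$ is measurable. It enters the estimates only through the integrals
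\begin{equation*}
\beta_b(x,y)=\int_0^1 z^x(1-z)^y\,b(2z-1)\,[z(1-z)]^{\frac{n-3}{2}}\,\dd z.
\end{equation*}
For instance, Grad's cut-off condition is the finiteness of $\beta_b(0,0)$.

\subsection{Bobylev's operator}
Bobylev \cite{Bo} found that the Fourier transform of $Q_0^+(f,f)$ is $\mc P(\widehat f,\widehat f\,)$, where
\begin{equation}\label{defP}
\mc P(g,h)(k)=\int_{S^{n-1}}g(k^+)\,h(k^-)\,b(\hat k\cdot\omega)\,\dd\omega,\qquad k^{\pm}=\frac{k\pm|k|\omega}{2}.
\end{equation}
Alonso and Carneiro \cite[Theorem 1]{AC} computed the norm of $\mc P$ on the Lebesgue spaces of the measure $\dd\nu_\alpha(k)=|k|^\alpha\,\dd k$. We reprove their result in Section 2.

\begin{theorem}\label{thm1}
Let $\alpha\in\R$, and let $p,q,r\in[1,\infty]$ satisfy $1/p+1/q=1/r$. Suppose that
\begin{equation*}
C=2^{n-2}\,|S^{n-2}|\,\beta_b\left(-\tfrac{n+\alpha}{2p},-\tfrac{n+\alpha}{2q}\right)
\end{equation*}
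is finite. Then, for all $g\in L^p(\nu_\alpha)$ and $h\in L^q(\nu_\alpha)$,
\begin{equation*}
\|\mc P(g,h)\|_{L^r(\nu_\alpha)}\leq C\,\|g\|_{L^p(\nu_\alpha)}\,\|h\|_{L^q(\nu_\alpha)},
\end{equation*}
and $C$ cannot be replaced by a smaller number.
\end{theorem}

\subsection{Young's inequality}
Gustafsson \cite{G} discovered that a truncated version of $Q^+$ obeys the same $L^p$-bounds as a convolution. Simpler proofs of the $L^1\times L^p\to L^p$ bound were given by Mouhot and Villani \cite{MV}, for kernels vanishing near an endpoint, and by Duduchava, Kirsch and Rjasanow \cite{DKR}, in dimension three. Alonso and Carneiro \cite[Theorem 2]{AC} then reached all exponents under an integral condition on $b$. Their result involves the norms
\begin{equation*}
\|f\|_{L^p_\lambda}=\left(\int_{\R^n}|f(v)|^p\,\bigl(1+|v|^{p\lambda}\bigr)\,\dd v\right)^{1/p},\qquad
\|f\|_{L^\infty_\lambda}=\bigl\|\max(1,|v|)^\lambda f\bigr\|_{L^\infty}.
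\end{equation*}
In Section 3 we prove it in the following slightly stronger form. A prime on an exponent denotes its conjugate.

\begin{theorem}\label{thm2}
Let $\lambda\geq0$, and let $p,q,r\in[1,\infty]$ satisfy $1/p+1/q=1+1/r$. Suppose that
\begin{equation}\label{const}
K=2^{\lambda+n-2}\,|S^{n-2}|\,\beta_b\left(-\tfrac{n}{2p'},-\tfrac{n}{2q'}\right)
\end{equation}
is finite. Then, for all $g\in L^p_\lambda$ and $h\in L^q_\lambda$,
\begin{equation*}
\|Q^+(g,h)\|_{L^r}\leq K\,\|g\|_{L^p_\lambda}\,\|h\|_{L^q_\lambda}.
\end{equation*}
\end{theorem}

The statement in \cite{AC} is the same, with
\begin{equation}\label{constAC}
2^{\lambda+n-1}\,|S^{n-2}|\,\beta_b\left(-\tfrac{n}{2r'},-\tfrac{n}{2r'}\right)
\end{equation}
in place of $K$. Since $1/p'+1/q'=1/r'$ and $\beta_b$ is nonincreasing in each variable, \eqref{const} is at most half of \eqref{constAC}. Thus Theorem \ref{thm2} contains that statement. For $b\equiv1$, the constant \eqref{const} is finite when $p,q<n$, whereas \eqref{constAC} requires $r<n$. For bounded kernels in dimension three, estimates beyond $r<3$ were obtained earlier by Ampatzoglou and L\'eger \cite{AL}.

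\subsection{The method and its sources}
In \cite{AC}, Theorem \ref{thm1} is reached through a Carleman-type identity, a radial symmetrization inequality, duality, and the study of an auxiliary operator on the half-line. Theorem \ref{thm2} is then deduced by rewriting $\int fQ^+(g,h)$ in terms of $\mc P$ in two ways, and applying H\"older's inequality and Theorem \ref{thm1}. The simplest complete proof known to us is that of Alonso, Carneiro and Gamba \cite{ACG}. It replaces the Carleman identities by the rotation covariance of $\mc P$ and the weak form of $Q^+$, and keeps the other steps. The later treatments \cite{AG,CGP} also use symmetrization.

We substitute $k=tRe$, where $e$ is a fixed unit vector, $t>0$ and $R\in SO(n)$, and we compute norms in the single variable $A=tR$. The kernel $b$ then no longer depends on the variable of integration, and the nonlinear maps $k\mapsto k^\pm$ become the maps $A\mapsto Ae^\pm$, which only multiply the measure by a constant. Of the steps listed above, only the covariance and the elementary inequalities remain. Each theorem is read off from the definition of its operator, for arbitrary measurable data, and neither depends on the other.

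The separate ingredients are not new. H\"older's inequality on $SO(n)$ proves the symmetrization lemma \cite[Lemma 4]{AC}. The use of Minkowski's and H\"older's inequalities for dilations, and our test functions, come from \cite[Lemma 5]{AC}. Exploiting rotation invariance together with homogeneity is familiar from the work of Stein and Weiss \cite{SW}. The three-factor H\"older inequality in Lemma \ref{lem4} is the classical proof of Young's inequality \cite[Section 4.2]{LL}, which is also used in \cite{AC,ACG}. Averages over the rotated copies of a fixed triangle are studied by Iosevich, Palsson and Sovine \cite{IPS}, who compute their $L^1$-norm as in \eqref{mass} below.

Closest in spirit is a recent argument of Chou, He, Jiang and Spector \cite[Proposition 2.5]{CHJS} for a different inequality, that for soft potentials in $\R^3$. They too apply H\"older's inequality at a fixed collision angle and integrate in the angle last. To do so they pass to the weak form, disintegrate the collision measure, and compute its three marginals using rotation invariance. Here the one identity \eqref{polar} plays the part of those marginals, and no weak form is needed.

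\section{Similarities and the Maxwellian molecules operator}

From now on all functions are Borel and nonnegative, so Tonelli's theorem justifies every exchange of integrals. Nothing is lost: the estimates for $|g|$ and $|h|$ show that \eqref{defQ} and \eqref{defP} converge absolutely almost everywhere, and define bounded bilinear operators on equivalence classes.

\subsection{Rotations and dilations}
Fix a unit vector $e$. For $\omega\in S^{n-1}$ let $e^\pm=(e\pm\omega)/2$, as in \eqref{defP}. These vectors are nonzero unless $\omega\in\{e,-e\}$, a null set which we discard. The variable $s=e\cdot\omega$ has density $|S^{n-2}|(1-s^2)^{(n-3)/2}$ under $\dd\omega$, and $|e^\pm|^2=(1\pm s)/2$. Putting $s=2z-1$, we see that the constants in both theorems are spherical integrals:
\begin{equation}\label{beta}
\int_{S^{n-1}}|e^+|^{2x}\,|e^-|^{2y}\,b(e\cdot\omega)\,\dd\omega=2^{n-2}\,|S^{n-2}|\,\beta_b(x,y).
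\end{equation}

Let $G$ be the group of matrices $A=tR$, with $t>0$ and $R\in SO(n)$. We give it the measures
\begin{equation*}
\dd m_\alpha(A)=|S^{n-1}|\,t^{n+\alpha-1}\,\dd t\,\dd R,
\end{equation*}
where $\dd R$ is the Haar probability measure on $SO(n)$.

\begin{lemma}\label{lem3}
For $x\in\R^n\setminus\{0\}$ we have
\begin{equation}\label{polar}
\int_G f(Ax)\,\dd m_\alpha(A)=|x|^{-(n+\alpha)}\int_{\R^n}f\,\dd\nu_\alpha,
\end{equation}
and for $A\in G$ we have
\begin{equation}\label{cov}
\mc P(g,h)(Ae)=\int_{S^{n-1}}g(Ae^+)\,h(Ae^-)\,b(e\cdot\omega)\,\dd\omega.
\end{equation}
\end{lemma}

\begin{proof}
The vector $R\hat x$ is uniformly distributed on the sphere, so the left side of \eqref{polar} equals $\int_0^\infty\int_{S^{n-1}}f(t|x|\sigma)\,t^{n+\alpha-1}\,\dd\sigma\,\dd t$. After the substitution $t\mapsto t/|x|$, this is the right side in polar coordinates. For \eqref{cov}, take $k=tRe$ in \eqref{defP} and replace $\omega$ by $R\omega$.
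\end{proof}

Applying \eqref{polar} to $f^p$, or to the indicators of the sets $\{f>c\}$ when $p=\infty$, gives
\begin{equation}\label{norm}
\|f(Ax)\|_{L^p(m_\alpha)}=|x|^{-\frac{n+\alpha}{p}}\,\|f\|_{L^p(\nu_\alpha)},\qquad 1\leq p\leq\infty,
\end{equation}
where the norm on the left is taken in the variable $A$.

\subsection{The norm of the operator $\mc P$}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take the $L^r(m_\alpha)$-norm of both sides of \eqref{cov}. Minkowski's integral inequality, H\"older's inequality and \eqref{norm} give
\begin{align*}
\|\mc P(g,h)\|_{L^r(\nu_\alpha)}
&\leq\int_{S^{n-1}}\|g(Ae^+)\|_{L^p(m_\alpha)}\,\|h(Ae^-)\|_{L^q(m_\alpha)}\,b(e\cdot\omega)\,\dd\omega\\
&=\|g\|_{L^p(\nu_\alpha)}\,\|h\|_{L^q(\nu_\alpha)}\int_{S^{n-1}}|e^+|^{-\frac{n+\alpha}{p}}\,|e^-|^{-\frac{n+\alpha}{q}}\,b(e\cdot\omega)\,\dd\omega.
\end{align*}
By \eqref{beta}, the last integral is $C$.

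To see that $C$ is optimal, fix $\epsilon>0$. For $1\leq s\leq\infty$ let
\begin{equation*}
f_s(k)=|k|^{\frac{\epsilon-n-\alpha}{s}}\,\mathbf 1_{\{0<|k|<1\}},\qquad\text{so that}\qquad \|f_s\|_{L^s(\nu_\alpha)}=\bigl(|S^{n-1}|/\epsilon\bigr)^{1/s}.
\end{equation*}
Since $|Ae^\pm|=|Ae|\,|e^\pm|\leq|Ae|$, formula \eqref{cov} gives $\mc P(f_p,f_q)\geq C_\epsilon f_r$, where
\begin{equation*}
C_\epsilon=\int_{S^{n-1}}|e^+|^{\frac{\epsilon-n-\alpha}{p}}\,|e^-|^{\frac{\epsilon-n-\alpha}{q}}\,b(e\cdot\omega)\,\dd\omega.
\end{equation*}
As $1/p+1/q=1/r$, the norm of $\mc P$ is therefore at least $C_\epsilon$. By monotone convergence, $C_\epsilon\uparrow C$ as $\epsilon\downarrow0$.
\end{proof}

\section{Young's inequality for the operator $Q^+$}

We shall see that $Q_0^+$ is a superposition of the operators
\begin{equation*}
T_{x,y}(g,h)(v)=\int_G g(v-Ax)\,h(v-Ay)\,\dd m_0(A).
\end{equation*}
Thanks to \eqref{polar}, the usual proof of Young's inequality applies to each of them.

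\begin{lemma}\label{lem4}
Let $p,q,r$ be as in Theorem \ref{thm2}, and let $x,y\in\R^n$ be distinct and nonzero. Then
\begin{equation*}
\|T_{x,y}(g,h)\|_{L^r}\leq|x-y|^{-\frac nr}\,|x|^{-\frac{n}{q'}}\,|y|^{-\frac{n}{p'}}\,\|g\|_{L^p}\,\|h\|_{L^q}.
\end{equation*}
\end{lemma}

\begin{proof}
If $r=\infty$, then $q'=p$ and $p'=q$, and the claim is H\"older's inequality on $G$ combined with \eqref{norm}. Let $r<\infty$, so that $p,q<\infty$. By homogeneity it suffices to bound the left side by $|x-y|^{-n/r}|x|^{-n/q'}|y|^{-n/p'}$ when $\|g\|_{L^p},\|h\|_{L^q}\leq1$. Factor the integrand as
\begin{equation*}
g\,h=(g^p\,h^q)^{\frac1r}\,(g^p)^{\frac1{q'}}\,(h^q)^{\frac1{p'}},\qquad \tfrac1r+\tfrac1{q'}+\tfrac1{p'}=1,
\end{equation*}
omitting any factor with exponent zero. H\"older's inequality on $G$ and \eqref{polar} give, for every $v$,
\begin{equation*}
T_{x,y}(g,h)(v)\leq\bigl(T_{x,y}(g^p,h^q)(v)\bigr)^{\frac1r}\,|x|^{-\frac n{q'}}\,|y|^{-\frac n{p'}}.
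\end{equation*}
Now take the $L^r$-norm. The translation $v\mapsto v+Ax$ and \eqref{polar} show that
\begin{equation}\label{mass}
\begin{split}
\int_{\R^n}T_{x,y}(g^p,h^q)(v)\,\dd v&=\int_{\R^n}g(v)^p\int_G h\bigl(v+A(x-y)\bigr)^q\,\dd m_0(A)\,\dd v\\
&\leq|x-y|^{-n},
\end{split}
\end{equation}
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In the notation of \eqref{defP} we have $v'=v-u^-$ and $v'_*=v-u^+$. Hence, by Lemma \ref{lem3} with $x=e$ and $\alpha=0$,\footnote{In \cite[Lemma 6]{AC} the two arguments of $\mc P$ appear in the opposite order. This amounts to replacing $b(s)$ by $b(-s)$, and does not affect the symmetric constant \eqref{constAC}.}
\begin{align*}
Q_0^+(g,h)(v)&=\int_{\R^n}\mc P\bigl(h(v-\cdot),\,g(v-\cdot)\bigr)(u)\,\dd u\\
&=\int_{S^{n-1}}T_{e^-,e^+}(g,h)(v)\,b(e\cdot\omega)\,\dd\omega.
\end{align*}
Since $|e^+-e^-|=|\omega|=1$, Minkowski's integral inequality and Lemma \ref{lem4} give
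\begin{equation}\label{maxwell}
\|Q_0^+(g,h)\|_{L^r}\leq\|g\|_{L^p}\,\|h\|_{L^q}\int_{S^{n-1}}|e^+|^{-\frac n{p'}}\,|e^-|^{-\frac n{q'}}\,b(e\cdot\omega)\,\dd\omega.
\end{equation}
By \eqref{beta}, the last integral is $2^{-\lambda}K$.

Finally, let $w(v)=\max(1,|v|)^\lambda$. Then $|u|^\lambda=|v'-v'_*|^\lambda\leq2^\lambda\,w(v')\,w(v'_*)$, and so
\begin{equation*}
Q^+(g,h)\leq2^\lambda\,Q_0^+(wg,wh).
\end{equation*}
As $\|wg\|_{L^p}\leq\|g\|_{L^p_\lambda}$ and $\|wh\|_{L^q}\leq\|h\|_{L^q_\lambda}$, the theorem follows from \eqref{maxwell}.
\end{proof}

\end{document}
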